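# A coupling proof of the Brownian sheet limit for super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Pu proved that the normalized spatial integral of one-dimensional super-Brownian motion, started from Lebesgue measure, converges in law in $C([0,1]^2)$ to the Brownian sheet. We give a short proof that needs neither a tightness argument nor a limit of finite-dimensional distributions. Measuring space by mass instead of length turns the branching noise into an exact Brownian sheet. One martingale estimate, together with monotonicity, shows that the spatial integral is uniformly close to this sheet. The same estimate gives an almost sure approximation with a rate.

## 1. Introduction

Let $X_t(dz)=u(t,z)\,dz$ be super-Brownian motion on $\mathbb R$, started from Lebesgue measure $\lambda$. Its density solves
$$
\partial_t u=\tfrac12\partial_z^2u+\sqrt u\,\dot W,\qquad u(0,\cdot)\equiv1,
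$$
where $\dot W$ is space-time white noise [KS]. For real $N\ge1$ put
$$
V_N(t,x)=\frac1{\sqrt N}\int_0^{Nx}\big(u(t,z)-1\big)\,dz,\qquad (t,x)\in[0,1]^2 .
$$
A *Brownian sheet* is a continuous centred Gaussian field $B$ with $E[B(s,a)B(t,b)]=(s\wedge t)(a\wedge b)$.

**Theorem 1** (Li and Pu [LP, Theorem 1.1]). *As $N\to\infty$, $V_N$ converges in distribution in $C([0,1]^2)$ to the Brownian sheet.*

### Previous work

The proof in [LP] has two parts.

- The finite-dimensional limits are found by expanding an iterated nonlinear log-Laplace equation, evaluating the terms with Plancherel's identity, and using analytic continuation.
- Tightness is proved from the mild form of the equation, bounds on all moments of $u$, and Fourier estimates for increments.

This is the only proof of the full theorem that I know of.

Mueller and Pu [MP] later treated noise coefficients $u^\gamma$ with $0<\gamma<1$. For $\gamma=\frac12$ they obtain a second proof of the one-parameter statement that $V_N(\cdot,1)$ converges to Brownian motion. They prove that $u$ is associated, apply Newman's central limit theorem, and again prove tightness from moment bounds on increments. For Lipschitz coefficients, the one-parameter result is due to Huang, Nualart and Viitasaari [HNV], who use Malliavin calculus and Stein's method.

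### What is new

We prove a stronger statement by a shorter argument.

**Theorem 2.** *On the probability space of $(u,W)$ there is a Brownian sheet $\{B(t,a):0\le t\le1,\ a\ge0\}$ such that, with $B_N(t,x)=N^{-1/2}B(t,Nx)$,*
$$
\|V_N-B_N\|_\infty:=\sup_{(t,x)\in[0,1]^2}|V_N(t,x)-B_N(t,x)|\longrightarrow0\quad\text{in probability.}
$$

Theorem 1 follows at once. By scaling, every $B_N$ is a Brownian sheet on $[0,1]^2$. Theorem 2 gives $EF(V_N)-EF(B_N)\to0$ for every bounded Lipschitz function $F$ on $C([0,1]^2)$.

The whole proof of Theorem 2 is Section 3. It uses no central limit theorem, tightness criterion, mild form or Fourier analysis. The only estimate on $X$ that it needs is the classical bound on the variance of the mass of an interval. Section 4 shows that the proof also gives $\|V_N-B_N\|_\infty=O(N^{-\beta})$ almost surely, for every $\beta<1/10$.

Some of the ingredients have precedents. Indexing branching noise by mass underlies the stochastic equations of Dawson and Li [DL] and Xiong [X]. Fatheddin [F] used Xiong's equation, an $L^2$ comparison with a Gaussian integral, and a tightness argument to prove a distribution-valued central limit theorem for small branching rate. Passing from a grid to a supremum by monotonicity is the device of the Glivenko–Cantelli theorem. The new point is that the sheet indexed by mass approximates $V_N$ so closely that monotonicity can replace tightness. No result of the papers discussed in these two subsections is used.

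## 2. Setting

All times lie in $[0,1]$. We write $\mu(f)=\int f\,d\mu$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. The letter $C$ denotes absolute constants.

For a predictable field $h=h_s(z)$ with $E\int_0^1X_s(h_s^2)\,ds<\infty$, write
$$
M_t(h)=\int_0^t\!\!\int_{\mathbb R}h_s(z)\sqrt{u(s,z)}\;W(ds\,dz).
$$
By the construction of the stochastic integral [W, Chapter 2], $M(h)$ is a continuous square-integrable martingale, linear in $h$, and
$$
\langle M(g),M(h)\rangle_t=\int_0^tX_s(g_sh_s)\,ds. \tag{1}
$$

We use the following classical facts about super-Brownian motion [I, KS]. It is an adapted, vaguely continuous process of nonnegative, locally finite measures. The equation for its density means that, for each $\phi\in C_c^\infty(\mathbb R)$, almost surely for all $t$,
$$
X_t(\phi)=\lambda(\phi)+\frac12\int_0^tX_s(\phi'')\,ds+M_t(\phi). \tag{2}
$$
Finally, for every bounded interval $I$,
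$$
\big\|X_t(I)-|I|\big\|_2\le\sqrt{|I|}. \tag{3}
$$
For completeness, the Appendix derives (3) from the definition of $X$.

We also use two textbook results on continuous martingales started at $0$ [RY, Theorems IV.3.6 and IV.4.1].

- *Lévy's characterization.* If $\langle Z^i,Z^j\rangle_t=\delta_{ij}t$, then $Z^1,\dots,Z^m$ are independent standard Brownian motions.
- *The Burkholder–Davis–Gundy inequality.* $E\sup_{t\le1}Z_t^4\le C\,E\langle Z\rangle_1^2$.

For $a\ge0$ set $Y_t(a)=X_t([0,a])$, so that
$$
V_N(t,x)=N^{-1/2}\big(Y_t(Nx)-Nx\big).
$$
Since $X$ is vaguely continuous and has no atoms, $Y$ is continuous in each variable separately. It is nondecreasing in $a$, so it is jointly continuous: for $|a'-a|\le\eta$, the value $Y_t(a')$ lies between $Y_t((a-\eta)^+)$ and $Y_t(a+\eta)$. In particular, $V_N$ is a random element of $C([0,1]^2)$, and the adapted field $Y$ is predictable.

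## 3. Proof of Theorem 2

### Step 1. The Brownian sheet

Let
$$
A_s(a)=\{z\ge0:\ Y_s(z)\le a\}.
$$
This is the interval that holds the first $a$ units of mass to the right of the origin at time $s$.

Fix $s$. By (3), $Y_s(z)/z\to1$ in $L^2$ as $z\to\infty$. So almost surely the continuous nondecreasing function $Y_s$ runs from $0$ to $\infty$, and hence
$$
X_s(A_s(a))=a\qquad\text{for all }a\ge0. \tag{4}
$$
By Fubini's theorem, almost surely (4) holds for almost every $s$.

The field $(s,z)\mapsto\mathbf 1_{A_s(a)}(z)$ is predictable because $Y$ is. We may therefore define
$$
B(t,a)=M_t\big(\mathbf 1_{A(a)}\big).
$$
The sets $A_s(a)$ increase with $a$, so (1) and (4) give
$$
\langle B(\cdot,a),B(\cdot,b)\rangle_t=t\,(a\wedge b).
$$
In particular $B(\cdot,0)=0$. For $0=a_0<a_1<\dots<a_m$, Lévy's characterization shows that the martingales
$$
\frac{B(\cdot,a_i)-B(\cdot,a_{i-1})}{\sqrt{a_i-a_{i-1}}},\qquad 1\le i\le m,
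$$
are independent standard Brownian motions. Thus $B$ has the finite-dimensional laws of the Brownian sheet, and we take its continuous version. For each fixed $a$, this version is indistinguishable from $M(\mathbf 1_{A(a)})$, since both are continuous in $t$.

### Step 2. The error at a fixed $x$

We claim that for $N\ge1$, $x\in[0,1]$ and $0<\varepsilon\le1$,
$$
P\Big(\sup_t|V_N(t,x)-B_N(t,x)|>\varepsilon\Big)\le\frac{C}{\varepsilon^4N}. \tag{5}
$$

Put $a=Nx$ and $J=[-1,1]\cup[a-1,a+1]$. By (3),
$$
\|X_s(J)\|_2\le 2(2+\sqrt2)\le7,\qquad \|Y_s(a)-a\|_2\le\sqrt N. \tag{6}
$$
Fix once and for all a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Set
$$
\phi^-(z)=\chi(z)\chi(a-z),\qquad \phi^+(z)=\chi(z+1)\chi(a+1-z).
$$
Then $\phi^-\le\mathbf 1_{[0,a]}\le\phi^+$, with equality off $J$. Also $|(\phi^\pm)''|\le C\mathbf 1_J$.

Let $\phi$ be either of these two functions. By (2),
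$$
X_t(\phi)-a-B(t,a)=D_t+Z_t,
$$
where
$$
D_t=\lambda(\phi)-a+\frac12\int_0^tX_s(\phi'')\,ds,\qquad Z_t=M_t\big(\phi-\mathbf 1_{A(a)}\big).
$$

*The drift.* Since $|\lambda(\phi)-a|\le|J|\le4$, we have $\sup_t|D_t|\le4+C\int_0^1X_s(J)\,ds$. By (6) and Minkowski's inequality,
$$
E\sup_tD_t^2\le C.
$$

*The martingale.* The intervals $[0,a]$ and $A_s(a)$ both start at $0$, so one contains the other. Their $X_s$-masses are $Y_s(a)$ and $a$, so their symmetric difference has mass $|Y_s(a)-a|$. The function $(\phi-\mathbf 1_{A_s(a)})^2$ is at most $1$ on $J$, and off $J$ it is the indicator of this symmetric difference. Hence, by (1),
$$
\langle Z\rangle_1\le\int_0^1\big(X_s(J)+|Y_s(a)-a|\big)\,ds.
$$
The Burkholder–Davis–Gundy inequality, Minkowski's inequality and (6) give
$$
E\sup_tZ_t^4\le C\big(7+\sqrt N\big)^2\le CN.
$$

Markov's inequality, applied to $D$ and to $Z$, now yields
$$
P\Big(\sup_t|X_t(\phi)-a-B(t,a)|>\varepsilon\sqrt N\Big)
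\le\frac{C}{\varepsilon^2N}+\frac{CN}{\varepsilon^4N^2}\le\frac{C}{\varepsilon^4N}.
$$
This holds for both $\phi=\phi^-$ and $\phi=\phi^+$. Since $X_t(\phi^-)\le Y_t(a)\le X_t(\phi^+)$, the claim (5) follows.

### Step 3. Monotonicity

Let $n=\lceil N^{3/5}\rceil$ and $x_j=j/n$ for $0\le j\le n$. (Any $n$ with $\sqrt N\ll n\ll N$ would do.) The function
$$
x\mapsto V_N(t,x)+\sqrt N\,x=N^{-1/2}Y_t(Nx)
$$
is nondecreasing. So for $x_j\le x\le x_{j+1}$,
$$
V_N(t,x_j)-\frac{\sqrt N}{n}\le V_N(t,x)\le V_N(t,x_{j+1})+\frac{\sqrt N}{n}.
$$
Subtracting $B_N(t,x)$ gives
$$
\|V_N-B_N\|_\infty\le\Delta_N+N^{-1/10}+w_n(B_N), \tag{7}
$$
where
$$
\Delta_N=\max_{0\le j\le n}\sup_t|V_N(t,x_j)-B_N(t,x_j)|,\qquad
w_n(f)=\sup_{t,\ |x-y|\le1/n}|f(t,x)-f(t,y)|.
$$
By (5) and a union bound, for $0<\varepsilon\le1$,
$$
P(\Delta_N>\varepsilon)\le\frac{C(n+1)}{\varepsilon^4N}\le C\varepsilon^{-4}N^{-2/5}. \tag{8}
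$$
Finally, $w_n(B_N)$ has the same law as $w_n(B_1)$, which tends to $0$ because $B_1$ is uniformly continuous on $[0,1]^2$.

All three terms on the right of (7) therefore tend to $0$ in probability. This proves Theorem 2, and with it Theorem 1. ∎

## 4. An almost sure rate

This section is not needed for Theorems 1 and 2.

**Corollary 3.** *For every $0<\beta<1/10$, almost surely $\|V_N-B_N\|_\infty=O(N^{-\beta})$ as $N\to\infty$. Equivalently,*
$$
\sup_{0\le t\le1,\ 0\le a\le N}\Big|\int_0^a\big(u(t,z)-1\big)\,dz-B(t,a)\Big|=O\big(N^{1/2-\beta}\big). \tag{9}
$$

*Proof.* By Kolmogorov's continuity theorem [RY, Theorem I.2.1], the $\frac13$-Hölder constant of the Brownian sheet on $[0,1]^2$ has finite mean. Hence $Ew_n(B_N)\le Cn^{-1/3}\le CN^{-1/5}$. Take $\varepsilon=N^{-\beta}$ in (8). Then (7) and Markov's inequality give
$$
P\big(\|V_N-B_N\|_\infty>3N^{-\beta}\big)\le CN^{4\beta-2/5}+CN^{\beta-1/5}.
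$$
Both exponents are negative, so the Borel–Cantelli lemma gives (9) along $N=2^k$. The left side of (9) is nondecreasing in $N$, so (9) holds along all real $N$. ∎

## Appendix. The variance bound (3)

Let $(P_t)$ be the heat semigroup, $I$ a bounded interval and $\theta>0$. The Laplace functional that defines super-Brownian motion [I, KS] gives $Ee^{-\theta X_t(I)}=e^{-\lambda(v_t)}$, where $v\ge0$ solves
$$
v_t=\theta P_t\mathbf 1_I-\frac12\int_0^tP_{t-s}(v_s^2)\,ds.
$$
Thus $v_s\le\theta P_s\mathbf 1_I\le\theta$, and so $\lambda(v_s^2)\le\theta^2|I|$. Integrating the equation in space gives
$$
0\le\theta|I|-\lambda(v_t)\le\tfrac12\theta^2t|I|.
$$
For $\xi=X_t(I)-|I|$, this says
$$
1\le Ee^{-\theta\xi}\le e^{\theta^2t|I|/2}.
$$
Now let $\theta\downarrow0$. Since $(1-e^{-\theta\xi})/\theta$ increases to $\xi$, monotone convergence gives $E\xi=0$. The variables $2(e^{-\theta\xi}-1+\theta\xi)/\theta^2$ are nonnegative and tend to $\xi^2$. Fatou's lemma then gives $E\xi^2\le t|I|\le|I|$. ∎
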